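# Global regularity for Kolmogorov's turbulence model without smallness of the turbulent variables

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On $\mathbb T=\prod_{i=1}^3\mathbb R/L_i\mathbb Z$, with $L_1\ge L_2\ge L_3$, consider Kolmogorov's two-equation model
$$
\begin{aligned}
&v_t+v\cdot\nabla v-2\nu\operatorname{div}(\mu Dv)+\nabla p=0,\qquad \operatorname{div}v=0,\\
&\omega_t+v\cdot\nabla\omega-\kappa_1\operatorname{div}(\mu\nabla\omega)=-\kappa_2\omega^2,\\
&b_t+v\cdot\nabla b-\kappa_3\operatorname{div}(\mu\nabla b)=-b\omega+\kappa_4\mu|Dv|^2 .
\end{aligned}\tag{1}
$$
Here $\mu=b/\omega$, $Dv$ is the symmetric gradient, and $\nu,\kappa_i>0$. Put $U=(v,\omega,b)$, $\lambda_i=(2\pi/L_i)^2$ and $\gamma=2\kappa_2-1$. All constants may depend on $\mathbb T,\nu,\kappa_i$.

Unless stated otherwise, $U_0\in H^2$, $v_0$ is divergence free with mean zero, and $\omega_0,b_0>0$. Let $T_{\max}$ be the lifespan of the strong solution, which lies in $C_tH^2\cap L^2_{\rm loc}H^3$. Every such datum satisfies
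$$b_-\le b_0\le Rb_-,\qquad \omega_+/R\le\omega_0\le\omega_+\tag{2}$$
for some $b_-,\omega_+>0$ and $R\ge1$. Define
$$W=\frac{\omega_+}{1+\kappa_2\omega_+t},\quad \underline b=\frac{b_-}{(1+\kappa_2\omega_+t)^{1/\kappa_2}},\quad \ell=\frac{\sqrt{b_-}}{\omega_+},\quad s=\int_0^t\frac{\underline b}{W},\quad \hat s=\min(s,1).$$
Then $(0,W,\underline b)$ is a spatially homogeneous solution.

### Previous results

Global weak solutions were constructed by Bulíček–Málek [1] and Mielke–Naumann [2]. Local strong solutions were obtained in $H^2$ by Kosewski–Kubica [3] and in $H^r$, $r>3/2$, by Kosewski [5]. Cuvillier–Fanelli–Salguero [6] allow $b_0$ to vanish. Their continuation criterion requires time-integrated $L^\infty$ control of first and second derivatives of all the unknowns.

To my knowledge, the best global regularity theorem is that of Kosewski–Kubica [4]. It assumes $\kappa_2>1/2$ and a smallness condition with an unspecified constant $C_0$. In its global form, that condition implies
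$$\omega_0<\frac1{C_0|\mathbb T|},\qquad \|\Delta U_0\|_2\le\frac{\min\omega_0}{C_0|\mathbb T|},\qquad e^{-cs}\|\Delta U_0\|_2\le\frac{\underline b}{C_0}\quad(s\ge0).\tag{3}$$
Thus $\omega_0$ must be small, and all three unknowns must be $H^2$-close to constants.

### New results

The first theorem removes every smallness assumption on $\omega_0$ and $b_0$, and every smallness assumption on derivatives. The BMO norm is the supremum of the $L^2$ mean oscillation of the periodic extension over all balls.

**Theorem 1.** Assume (2) and one of the following:

* $\kappa_2>1/2$, in which case put $b_*=b_-\min(1,\ell)^{2/\gamma}$;
* $\kappa_2=1/2$ and $2\nu\lambda_1\ell^2>1$, in which case put $b_*=b_-$.

There are $\varepsilon_0,C>0$, depending on the data only through $R$ (and $\ell$ in the second case), with the following property. If
$$\varepsilon:=\|v_0\|_{BMO}/\sqrt{b_*}\le\varepsilon_0,$$
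then $T_{\max}=\infty$ and
$$\underline b\le b\le(R^{1+1/\kappa_2}+C\varepsilon^2)\,\underline b,\qquad \|\nabla v\|_\infty\le C\|v_0\|_{BMO}\,\hat s^{-1/2}e^{-\nu\lambda_1s}.\tag{4}$$
As $t\to\infty$, $\kappa_2t\omega\to1$ and $t^{1/\kappa_2}b$ tends to a positive constant, uniformly in $x$.

If the data satisfy these hypotheses but lie only in $BMO\times L^\infty\times L^\infty$, there is still a global solution with these properties. It is smooth for $t>0$ and attains its data in $L^2$.

The second theorem concerns data of arbitrary size.

**Theorem 2.**

(a) For every $\kappa_2>0$: if $T_{\max}<\infty$, then $b$ is unbounded on $\mathbb T\times[0,T_{\max})$.

(b) Let $\kappa_2>1/2$. There is $T_*<\infty$, depending only on $\|v_0\|_2$, $\min b_0$, $\min\omega_0$ and $\max\omega_0$, such that either $T_{\max}\le T_*$ or $T_{\max}=\infty$. Every global solution has the limits stated in Theorem 1, and the set of data with $T_{\max}=\infty$ is open in $H^2$.

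(c) If $\kappa_3=\nu$, all data independent of $x_3$ with $v_0=(0,0,u_0)$ have $T_{\max}=\infty$. For $\kappa_2>1/2$, so does an $H^2$-neighbourhood of each such datum, however large $u_0$ is.

It was suggested in [4] that $\kappa_2=1/2$ is critical. The next theorem confirms this for the estimate (4), and shows that the scale $b_*$ is optimal for it. Let
$$e(x)=(0,\cos\sqrt{\lambda_1}x_1,\sin\sqrt{\lambda_1}x_1).$$

**Theorem 3.** The solution with data $(Z_0e,\omega_+,b_-)$, $Z_0\ne0$, is global. Put $K=\sup b/\underline b$.

* If $\kappa_2>1/2$, then $K\le2$ forces $Z_0^2\le Cb_*$.
* If $\kappa_2=1/2$, then $K>(2\nu\lambda_1\ell^2)^{-1}$.
* If $\kappa_2<1/2$, then $K=\infty$.

Below the critical value, global regularity still holds on an open set of data when the box is elongated. The decay law is different.

**Theorem 4.** Let $0<\kappa_2<1/2$ and
$$\kappa_2\,(L_1^2/L_2^2-1)>\sqrt{|\gamma|/(2\kappa_4)}.\tag{5}$$
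Put $m_*=\kappa_2/(\nu\lambda_1)$ and $z_*=\sqrt{2|\gamma|/(\kappa_4\lambda_1)}$. For each $\omega_*>0$, all data in an $H^2$-neighbourhood of $(z_*\omega_*e,\omega_*,m_*\omega_*^2)$ have $T_{\max}=\infty$. Their solutions satisfy $|v|\asymp t^{-1}$ and $b\asymp t^{-2}$ for $t\ge1$.

For large $C_0$, (3) gives (2) with $R=2$, taking $b_-=\min b_0$ and $\omega_+=\max\omega_0$. Multiplying its last two inequalities at $s=1$ gives $\|\Delta v_0\|_2^2\le CC_0^{-3}b_*$. Hence Theorem 1 contains the global theorem of [4].

Global regularity for arbitrary large data is not settled here. Uniqueness is not claimed for data below $H^2$.

## 2. Tools

Write $Q_r=B_r\times(-r^2,0]$, and let $\langle f\rangle_{q,r}$ be the normalized $L^q$ norm on $Q_r$. Averages are denoted by $f_{B_r}$, $f_{Q_r}$ and, over $\mathbb T$, by $\bar f$. The Leray projector is $P$.

### Local theory

**(L1)** Strong solutions exist and are unique. Their lifespan is bounded below in terms of $\|U_0\|_{H^2}$ and the bounds (2). Differences of solutions obey an $L^2$ Gronwall estimate, and
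$$W_R:=\frac{\omega_+}{R+\kappa_2\omega_+t}\le\omega\le W,\qquad b\ge\underline b .$$
See [3] and [4, Propositions 1, 2]. The normalization of the constants there plays no role in the proofs. The energy identity $\frac d{dt}\|v\|_2^2=-4\nu\int\mu|Dv|^2$ then gives
$$\|v\|_2\le e^{-\nu\lambda_1s}\|v_0\|_2.\tag{6}$$

We use three classical facts about the scalar equation $z_s+V\cdot\nabla z-\kappa\operatorname{div}(a\nabla z)=f$, where $\operatorname{div}V=0$.

**(P1)** [7, Chapters IV, VI] If $\Lambda^{-1}\le a\le\Lambda$ and $r|V|\le\Lambda$ in $Q_r$, then for some $\alpha>0$,
$$r^\alpha[z]_{C^{\alpha,\alpha/2}(Q_{r/2})}\le C(\|z\|_\infty+r^2\|f\|_\infty).$$
If $a$ is also Hölder continuous, there is an interior bound for $\nabla z$. Nonnegative supersolutions obey the weak Harnack inequality.

**(P2)** [8] If $\Lambda^{-1}\le a\le\Lambda$ and $V$ is bounded in $L^q(0,1;L^\infty)$ for some $q>2$, the fundamental solution on $\mathbb R^3\times(0,1)$ has a Gaussian upper bound.

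**(P3)** On $\mathbb T$, if $a\ge1$ is smooth and $f=0$, then for $s\ge\sigma+2$,
$$\|z(s)-\bar z\|_\infty\le Ce^{-\kappa\lambda_1(s-\sigma)}\|z(\sigma)\|_1,$$
with $C$ independent of $a$ and $V$. Indeed, Nash's argument [9] gives unit-time $L^1\to L^2$ bounds for the evolution and its adjoint. In between, use the $L^2$ decay of functions with mean zero.

The standard product and commutator inequalities give, for $k\ge1$,
$$\tfrac d{dt}\|U\|_{H^k}^2+c\|U\|_{H^{k+1}}^2\le C_k(1+\|\nabla U\|_\infty^2)\|U\|_{H^k}^2,\tag{7}$$
with constants depending on bounds for $|U|,1/b,1/\omega$. Indeed, both $[\partial^k,\mu]\nabla U$ and $\partial^{k-1}(\mu|Dv|^2)$ are bounded in $L^2$ by $C\|\nabla U\|_\infty\|U\|_{H^k}$.

Since $\|\nabla U\|_\infty^2\le C\|U\|_{H^2}\|U\|_{H^3}$, applying (7) to smooth approximations shows that strong solutions are smooth for $t>0$, with $\|\nabla U\|_\infty=O(t^{-1/4})$ as $t\to0$. Two further consequences will be used.

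**(L2)** Bounds for $b^{\pm1},\omega^{\pm1},\nabla v$ on $(t_1,t_2)$ bound every $H^k$ norm on $(t_1+\tau,t_2)$, $\tau>0$. To see this, bound $\nabla U$ by (P1) and apply (7) for $k=1,2,\dots$. In particular, a solution continues as long as $b$ and $\nabla v$ stay bounded.

**(L3)** If a solution exists on $[0,T]$, so do the solutions with $H^2$-close data, and they are close to it in $C([\tau,T];H^k)$. To see this, interpolate the $L^2$ difference estimate with the smoothing bounds on successive local existence intervals.

### Estimates for the Stokes system

Let $\pi=\Delta^{-1}\operatorname{div}\operatorname{div}H$, with $H$ periodic. The $L^2$ boundedness and kernel bounds of Calderón–Zygmund operators give
$$\|\pi-\pi_{B_r(x)}\|_{L^2(B_r(x))}\le C\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}\|H\|_{L^2(B_r(x+rn))},\tag{8}$$
uniformly in the periods. On $\mathbb T$ they also give
$$\|Pg\|_{L^2(B_r(x))}\le C\sum_{|n|\le C(1+1/r)}(1+|n|)^{-3}\|g\|_{L^2(B_r(x+rn))}.\tag{9}$$

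**Lemma 1.** Let $u$ be a smooth, periodic, divergence-free solution of $u_s-2\nu P\operatorname{div}(aDu)=F$ on $[s_1,s_0]$. Assume $\Lambda^{-1}\le a\le\Lambda$ and $[a(\cdot,s)]_{C^\alpha}\le H$. Put $\tau(\sigma)=\nu\int_\sigma^{s_0}a(x_0,s)\,ds$. Then, at $x_0$,
$$\Big|\nabla u(s_0)-\nabla e^{\tau(s_1)\Delta}u(s_1)-\int_{s_1}^{s_0}\nabla e^{\tau(\sigma)\Delta}F\,d\sigma\Big|\le CH(s_0-s_1)^{\alpha/2}\sup|Du|,$$
with $C=C(\Lambda,\alpha)$ independent of the periods.

*Proof.* Write
$$u_s-\nu a(x_0,s)\Delta u=F+2\nu P\operatorname{div}\big((a-a(x_0,s))Du\big)$$
and use Duhamel's formula. The kernel of $\nabla e^{\tau\Delta}P\operatorname{div}$ is bounded by $C(|x|+\sqrt\tau)^{-5}$. Its integral against $|x|^\alpha$ is therefore at most $C\tau^{\alpha/2-1}$, and $\tau(\sigma)\asymp s_0-\sigma$. ∎

Next consider smooth local solutions of
$$u_s+V\cdot\nabla u-2\nu\operatorname{div}(aDu)+\nabla\pi=F,\qquad \operatorname{div}u=\operatorname{div}V=\operatorname{div}F=0,\tag{10}$$
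with $a\ge\Lambda^{-1}$. No upper bound on $a$ is assumed. For a constant vector $c$, test with $y=u-c$ times a squared cutoff. The Korn and Sobolev inequalities give
$$
\begin{aligned}
&\sup_{-r^2<s\le0}(|y|^2)_{B_r}+\langle y\rangle_{10/3,r}^2+r^2\langle\nabla u\rangle_{2,r}^2+r^2\langle\sqrt aDu\rangle_{2,r}^2\\
&\qquad\le C\Big((1+a+r|V|)|y|^2+\big(r|\pi-\pi_{B_{2r}}|+r^2|F|\big)|y|\Big)_{Q_{2r}}.
\end{aligned}\tag{11}
$$
Define the excess
$$\mathcal E(r)=\langle u-u_{Q_r}\rangle_{10/3,r}+r\langle\sqrt aDu\rangle_{2,r}+r\langle\pi-\pi_{B_r}\rangle_{13/9,r}.$$

**Lemma 2.** There are $\theta\in(0,1/8]$ and $\delta_0,C>0$, depending on $\Lambda$, with the following property. If
$$\langle a-a_*\rangle_{13/5,r}+r\langle V\rangle_{10/3,r}\le\delta_0$$
for a constant $a_*\in[\Lambda^{-1},\Lambda]$, then
$$\mathcal E(\theta r)\le\theta^{1/2}\mathcal E(r)+Cr^2\langle F\rangle_{2,r}.$$

*Proof.* We follow Lin's compactness method [10]. Scale to $r=1$. Since always $\mathcal E(\theta)\le C_\theta\mathcal E(1)$, it suffices to prove $\mathcal E(\theta)\le\theta^{1/2}\mathcal E(1)$ when $\langle F\rangle_{2,1}\le\delta_0\mathcal E(1)$.

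Suppose this fails along a sequence with $\delta_0\to0$. The system is linear in $(u,\pi,F)$, so we may normalize $\mathcal E_n(1)=1$, $(u_n)_{Q_1}=0$ and $(\pi_n)_{B_1}=0$. Along a subsequence, $a_n$ tends to a constant $a_*$ in $L^{13/5}$. Since $|a_n-a_*|\le\Lambda^2a_n$, Hölder's inequality gives
$$H_n:=2\nu(a_n-a_*)Du_n-V_n\otimes u_n\to0\quad\text{in }L^{13/9}(Q_1).$$
Now $\Delta\pi_n=\operatorname{div}\operatorname{div}H_n$. Thus $\pi_n$ is the sum of a term tending to zero in $L^{13/9}$ and a spatially harmonic term bounded in $L^{13/9}$. The gradient estimate for harmonic functions gives
$$\limsup_n\ r\langle\pi_n-(\pi_n)_{B_r}\rangle_{13/9,r}\le Cr^{2-18/13}=Cr^{8/13}\qquad(r\le1/2).$$

By (11) and the Aubin–Lions lemma, a subsequence of $u_n$ converges in $L^{13/4}(Q_{1/2})$, because $13/4<10/3$. The limit $u$ is bounded in $L^\infty L^2\cap L^2H^1$ and solves the Stokes system with constant viscosity. Its vorticity solves the heat equation, so $\nabla u$ and $\Delta u$ are bounded in $Q_{1/4}$. Its pressure is harmonic, so $u_s$ is bounded in $L^{13/9}L^\infty(Q_{1/4})$. Therefore $\operatorname{osc}_{Q_{2\theta}}u\le C\theta^{8/13}$.

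Apply (11) with $r=\theta$ and $c=u_{Q_{2\theta}}$. Hölder's inequality, with $\frac5{13}+\frac8{13}=\frac9{13}+\frac4{13}=1$, yields
$$\limsup_n\mathcal E_n(\theta)\le C_1\theta^{8/13},$$
where $C_1$ is independent of $\theta$. Fixing $\theta$ with $C_1\theta^{8/13}<\theta^{1/2}$ gives a contradiction. ∎

## 3. Proof of Theorem 1

Use $s$ as the time variable and regard $\underline b$ as a function of $s$. Direct calculation gives
$$h:=\frac{W^2}{\underline b}=\frac1{\ell^2+\gamma s},\qquad \underline b=b_-(1+\gamma s/\ell^2)^{-1/\gamma},\tag{12}$$
with $\underline b=b_-e^{-s/\ell^2}$ if $\gamma=0$. For $\gamma\ge0$, $s$ ranges over $[0,\infty)$, and $\underline b(1)\asymp b_*$. Set
$$u=\frac v{\sqrt{\underline b(1)}},\quad w=\frac\omega W,\quad \beta=\frac b{\underline b},\quad a=\frac\beta w,\quad \rho^2=\frac{\underline b(1)}{\underline b},\quad V=\sqrt h\,\rho\,u.$$
Then $R^{-1}\le w\le1\le\beta\le a$, and (1) becomes
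$$
\begin{aligned}
&u_s+V\cdot\nabla u-2\nu\operatorname{div}(aDu)+\nabla\pi=0,\\
&w_s+V\cdot\nabla w-\kappa_1\operatorname{div}(a\nabla w)=\kappa_2hw(1-w),\\
&\beta_s+V\cdot\nabla\beta-\kappa_3\operatorname{div}(a\nabla\beta)=h(1-w)\beta+\kappa_4\rho^2a|Du|^2.
\end{aligned}\tag{13}
$$
By (L1),
$$0\le h(1-w)\le\chi:=h(1-W_R/W),\qquad\int_0^\infty\chi\,ds=\int_0^\infty(W-W_R)\,dt=\frac{\log R}{\kappa_2}.\tag{14}$$
Put $\eta=\min(\frac12,\frac1{2\gamma})$, with $\eta=\frac12$ if $\gamma=0$. From (12),
$$h\le C/\hat s,\qquad \rho e^{-\nu\lambda_1s}\le Ce^{-cs};\qquad \rho\le1\ \text{ and }\ \sqrt h\rho\le Cs^{\eta-1/2}\ \text{ for }s\le1.\tag{15}$$
For $\gamma>0$ these bounds are uniform in $\ell$. Indeed, $\rho\le s^{1/(2\gamma)}$ for $s\ge1$, and $\rho\le\big(\frac{\ell^2+\gamma s}{\ell^2+\gamma}\big)^\eta$ for $s\le1$.

Let $K_0=R^{1+1/\kappa_2}$, and let $\delta\le1$ be a constant fixed in Step 2. Assume that on $(0,S]$
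$$\beta\le2K_0,\qquad\rho\|\nabla u\|_\infty\le\hat s^{-1/2},\qquad\|V\|_\infty\le\delta\hat s^{(\eta-1)/2}.\tag{16}$$
This holds for small $S$ by the local theory. We improve all three bounds, with constants independent of $S$.

**Step 1: the viscosity is Hölder continuous.** We have $1\le a\le2K_0R$, and the scalar right-hand sides in (13) are $O(1/\hat s)$. Apply (P1) on cylinders of radius $\sqrt{\hat s/2}$ to obtain
$$[a(s)]_{C^\alpha}\le C\hat s^{-\alpha/2}.\tag{17}$$

**Step 2: a Carleson estimate.** This step combines ideas of Koch–Tataru [11] with the uniformly local energy method [12]. Fix $s\le\min(S,1)$ and put $r=N\sqrt s$, with $N\ge1$ to be chosen. Let $u^r$ be the mollification of $u(0)$ at scale $r$. The BMO bound and the zero mean give
$$r\|\nabla u^r\|_\infty+\sup_xr^{-3/2}\|u(0)-u^r\|_{L^2(B_r(x))}\le C\varepsilon,\qquad\|u^r\|_\infty\le C\varepsilon\log(2+1/r).$$
Put $y=u-u^r$ and
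$$X=\sup_xr^{-3/2}\|\nabla u\|_{L^2(B_r(x)\times(0,s))},\qquad Y=\sup_{x,\ \sigma\le s}r^{-3/2}\|y(\sigma)\|_{L^2(B_r(x))}.$$
Write the momentum equation as $y_s-2\nu\operatorname{div}(aDu)+\nabla\pi'=F$, where
$$\pi'=2\nu\Delta^{-1}\operatorname{div}\operatorname{div}(aDu),\qquad F=-P(V\cdot\nabla u).$$
If $\varphi$ is a cutoff for $B_r(x)$ in $B_{2r}(x)$, then
$$
\begin{aligned}
\frac12\frac d{d\sigma}\int|y|^2\varphi^2+2\nu\int a|Du|^2\varphi^2
={}&2\nu\int aDu:(\varphi^2Du^r-y\otimes\nabla\varphi^2)\\
&+\int(\pi'-\pi'_{B_{2r}(x)})\,y\cdot\nabla\varphi^2+\int F\cdot y\,\varphi^2 .
\end{aligned}
$$
Integrate in time and divide by $r^3$. Using (8), the first two terms on the right contribute at most $CN^{-1}X(\varepsilon+Y)$. By (9) and (16), the last contributes at most
$$C\log(2+1/r)\,\|V\|_{L^2(0,s;L^\infty)}XY\le C\delta s^{\eta/2}\log(2+s^{-1/2})XY\le C\delta XY.$$
Korn's inequality for $\varphi y$ now gives
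$$X^2+Y^2\le C\varepsilon^2+C(N^{-1}+\delta)(X^2+Y^2),$$
with $C$ independent of $N$ and $\delta$. Fix $N$ large and $\delta$ small. Then
$$X+Y\le C\varepsilon.\tag{18}$$

**Step 3: the velocity gradient.** Let $Z=\sup_{0<s\le S}\hat s^{1/2}e^{\nu\lambda_1s}\|\nabla u(s)\|_\infty$, which is finite. Apply Lemma 1 with $s_1=s_0-\vartheta\hat s_0$, where $\vartheta\le1/2$.

The heat term is at most $C_\vartheta\varepsilon\hat s_0^{-1/2}e^{-\nu\lambda_1s_0}$. For $s_0\le1$ this follows from $u=u^r+y$ and (18), and for $s_0>1$ it follows from (6). For the force term use $\|\nabla e^{\tau\Delta}Pg\|_\infty\le C\tau^{-1/2}\|g\|_\infty$. With (16) and (17) we get
$$Z\le C_\vartheta\varepsilon+C(\vartheta^{\alpha/2}+\vartheta^{1/2})Z.$$
Fixing $\vartheta$ small gives $Z\le C\varepsilon$.

For $s\le1$ we have $\|u\|_\infty\le C(r\|\nabla u\|_\infty+Y+\|u^r\|_\infty)$. For $s\ge1$ we have $\|u\|_\infty\le C\|\nabla u\|_\infty$. Hence
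$$\|u(s)\|_\infty\le C\varepsilon\log(2/\hat s)e^{-\nu\lambda_1s}.$$
By (15), the last two bounds in (16) improve by a factor $1/2$ if $\varepsilon_0$ is small.

**Step 4: the bound on $b$.** Put $f=\kappa_4\rho^2a|Du|^2$. Step 3 gives $\|f(s)\|_\infty\le C\varepsilon^2\hat s^{-1}e^{-cs}$. Let $\Phi$ solve
$$\Phi_s+V\cdot\nabla\Phi-\kappa_3\operatorname{div}(a\nabla\Phi)=f,\qquad\Phi(0)=0.$$
For $s\le1$, (P2) and (18) give
$$\Phi(x,s)\le Cs^{-3/2}\int_0^{s/2}\!\!\int_{\mathbb R^3}e^{-|x-x'|^2/(Cs)}f\,dx'd\sigma+\int_{s/2}^s\|f\|_\infty\,d\sigma\le C\varepsilon^2.$$
The maximum principle extends this bound to $s>1$. By (14) and comparison,
$$\beta\le R^{1/\kappa_2}(R+\Phi)\le K_0+C\varepsilon^2.$$
Thus (16) persists throughout the lifespan. By (L2) the solution is global, and (4) holds.

The limit of $t\omega$ follows from (L1). The right-hand side of the $\beta$ equation lies in $L^1(1,\infty;L^\infty)$. Hence (P3) and Duhamel's formula show that $\limsup_{s\to\infty}\|\beta(s)-\bar\beta(\sigma)\|_\infty$ tends to zero as $\sigma\to\infty$. So $\beta$ converges uniformly to a constant, which is at least $1$.

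**Step 5: rough data.** Mollification preserves (2) and does not increase the BMO norm. By (4) and (L2), a subsequence of the corresponding solutions $U^n$ converges smoothly for $t>0$ to a solution satisfying (4). The argument for the limits applies to it unchanged.

The energy bound makes the $v^n$ weakly equicontinuous in time. Thus $v(t)\rightharpoonup v_0$ as $t\to0$, and the convergence is strong by (6). Consequently
$$\lim_n4\nu\int_0^t\!\!\int\mu^n|Dv^n|^2=\|v_0\|_2^2-\|v(t)\|_2^2\to0\qquad(t\to0).$$
Testing the $b^n$ equation with the uniformly bounded function $b^n$ bounds $\nabla b^n$ in $L^2(\mathbb T\times(0,1))$. It also gives $\limsup_{t\to0}\|b(t)\|_2\le\|b_0\|_2$. Testing with smooth functions then gives $b(t)\rightharpoonup b_0$. Hence $b(t)\to b_0$ in $L^2$. The same argument applies to $\omega$. ∎

## 4. Proof of Theorem 2(a)

We use a rescaling argument in the spirit of [13]. The key point is that a bounded ancient supersolution is nearly constant at large scales.

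Suppose $T=T_{\max}<\infty$ and $b$ is bounded. Then $b,\omega,\mu\in[\Lambda^{-1},\Lambda]$ for some $\Lambda$. Korn's inequality, the Gagliardo–Nirenberg inequality and (6) give
$$\|\nabla v\|_{12}\le C\|Dv\|_\infty,\qquad\|v\|_\infty\le C\|v\|_2^{1/3}\|\nabla v\|_{12}^{2/3}\le C\|Dv\|_\infty^{2/3}.\tag{19}$$
If $Dv$ is bounded near $T$, then $\mu$ is Hölder continuous by (P1), and $P(v\cdot\nabla v)$ is bounded in $L^{12}$. For bounded $\tau$ we have $\|\nabla e^{\tau\Delta}F\|_\infty\le C\tau^{-5/8}\|F\|_{12}$. Lemma 1 therefore bounds $\nabla v$ near $T$, and (L2) continues the solution past $T$, which is impossible.

So there are points $(x_n,t_n)$, with $t_n\to T$, such that
$$M_n:=|Dv(x_n,t_n)|=\max_{\mathbb T\times[T/2,t_n]}|Dv|\to\infty.$$
Set
$$(u_n,\omega_n,b_n,a_n)(x,s)=(v,\omega,b,\mu)(x_n+x/M_n,\ t_n+s/M_n^2).$$
On time intervals exhausting $(-\infty,0]$ we have $|Du_n|\le1=|Du_n(0,0)|$. The field $u_n$ solves (10) with
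$$V=0,\qquad\pi_n=2\nu\Delta^{-1}\operatorname{div}\operatorname{div}(a_nDu_n),\qquad F_n=-M_n^{-1}P(u_n\cdot\nabla u_n).$$
By (19),
$$\|F_n(s)\|_{L^{12}(M_n\mathbb T)}\le CM_n^{-2+1/4+5/3}=CM_n^{-1/12}.$$
In the scalar equations, the drift $u_n/M_n$ and the absorption terms tend to zero uniformly. The production term $\kappa_4a_n|Du_n|^2$ is bounded.

**Step 1: the dissipation does not vanish.** By (P1), the $a_n$ are uniformly Hölder continuous. Take the symmetric part in Lemma 1, with $s_0=0$ and $s_1\in[-2\vartheta,-\vartheta]$:
$$1\le|e^{\tau(s_1)\Delta}Du_n(s_1)|(0)+C\vartheta^{\alpha/2}+o(1).$$
Fix $\vartheta$ small. Since $|Du_n|\le1$, the tails of the heat kernel are negligible. Integrating in $s_1$, we find $r_0,c_0>0$ such that
$$\iint_{Q_{r_0}}|Du_n|^2\ge c_0\quad\text{for large }n.\tag{20}$$

**Step 2: the excess is bounded at every fixed scale.** Fix $r\ge1$. Test the $b_n$ equation with $(2\Lambda-b_n)\varphi^2$, where $\varphi$ is a cutoff at scale $r$. The production and diffusion terms then have the same sign. For large $n$ this gives
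$$\sup_x\iint_{B_{2r}(x)\times(-4r^2,0)}\big(|Du_n|^2+|\nabla b_n|^2\big)\le Cr^3,$$
with $C$ independent of $r$. By (8), also $r\langle\pi_n-(\pi_n)_{B_{2r}}\rangle_{2,2r}\le C$.

Let $\zeta$ be a smooth bump at scale $r$ supported in $B_{2r}$. Let $m_n(s)$ be the $L^2(\zeta\,dx)$ projection of $u_n(s)$ onto the infinitesimal rigid motions. Use Korn's inequality, and test the momentum equation with $\zeta$ times a rigid motion. With all norms in $L^2(B_{2r})$, we get
$$\|u_n-m_n\|\le Cr\|Du_n\|,\qquad\|m_n'\|\le Cr^{-1}\big(\|Du_n\|+\|\pi_n-(\pi_n)_{B_{2r}}\|\big)+C\|F_n\|.$$
Hence $\langle u_n-m_n(0)\rangle_{2,2r}\le C$ for large $n$. The field $u_n-m_n(0)$ solves the same system (10) as $u_n$. By (11), its excess satisfies
$$\limsup_n\mathcal E_n(r)\le C_2,\qquad C_2\text{ independent of }r.\tag{21}$$

**Step 3: the viscosity is nearly constant at large scales.** Along a subsequence, $(\omega_n,b_n)\to(\omega_\infty,b_\infty)$ locally uniformly, with gradients converging weakly in $L^2_{\rm loc}$. The function $\omega_\infty$ is a bounded ancient solution of a homogeneous uniformly parabolic equation. It is constant, by (P1) with $r\to\infty$.

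The function $z=b_\infty-\inf b_\infty$ is a bounded nonnegative ancient supersolution with infimum zero. For $0<\tau<1$, the weak Harnack inequality gives
$$r^{-5}\iint_{B_r\times(-r^2,-\tau r^2)}z\le C_\tau\inf_{B_r\times(-\tau r^2/2,0]}z\to0\qquad(r\to\infty).$$
As $z$ is bounded and $\tau$ is arbitrary, $\langle z\rangle_{13/5,r}\to0$. Put $a_*=\inf b_\infty/\omega_\infty$. There is then $r_1\ge\max(r_0,1)$ such that
$$\lim_n\langle a_n-a_*\rangle_{13/5,r}<\delta_0\qquad\text{for every }r\ge r_1.$$

Start from (21) at $r=\theta^{-J}r_1$ and apply Lemma 2 $J$ times. Since $F_n\to0$ locally in $L^2$,
$$\limsup_n\ r_1\langle\sqrt{a_n}Du_n\rangle_{2,r_1}\le C_2\theta^{J/2}.$$
For large $J$ this contradicts (20). ∎

## 5. Proof of Theorem 2(b) and (c)

We need a regularity criterion that assumes no pointwise upper bound on the viscosity.

**Proposition 3.** The following holds for all sufficiently small $\xi>0$. Let $(u,\pi,a,\beta)$ be smooth on $\mathbb T\times[-1,0]$. Suppose that (10) holds with $F=0$ and $V=G(s)u$, $|G|\le1$, and that
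$$\beta_s+V\cdot\nabla\beta-\kappa_3\operatorname{div}(a\nabla\beta)=f,\qquad0\le f\le\xi\beta+\kappa_4a|Du|^2,$$
$$1\le\beta\le a\le(1+\xi)\beta,\qquad\|u(-1)\|_2\le\xi,\qquad\sup_s\|\beta(s)-1\|_1\le\xi.$$
Then $\beta\le2$ and $|u|\le C\xi$ at $s=0$, with $C$ independent of $\xi$.

*Proof.* We couple Lemma 2, with $\Lambda=1$, to a level iteration of Kilpeläinen–Malý type [14]. Centre all cylinders at an arbitrary point $(x_0,0)$. For $d\in(0,1/2]$ put
$$r_j=\theta^j,\qquad d_j=2^{-j}d,\qquad k_0=1,\qquad k_{j+1}=k_j+d_j,$$
$$y_j=(\beta-k_j)_+/d_j,\qquad A_j=(\beta y_j^{8/5})_{Q_{r_j}}.$$
We choose $d$, then $\eta_0\le1$, then $\xi$, so that for all $j$
$$A_j\le\eta_0,\qquad\mathcal E(r_j)\le C_3\xi r_j^{1/2}.\tag{22}$$

*A level estimate.* Let $\psi(y)=1-(1+y)^{-1/15}$ and $\Psi(y)=\int_0^y\psi$. For $y=y_i$ put $\zeta=\beta^{1/2}((1+y)^{7/15}-1)$. On $\{y>0\}$ we have $d_i(1+y)\le\beta$, and therefore
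$$|\nabla\zeta|^2\le C\beta\psi'(y)|\nabla y|^2.$$
Also, for each $y_*\in(0,1]$,
$$\beta y^{8/5}\le C_{y_*}\zeta^2\Psi(y)^{2/3}\qquad\text{on }\{y\ge y_*\}.\tag{23}$$
Test the $\beta$ equation with $\psi(y)\varphi^2/d_i$, where $\varphi$ is a cutoff for $Q_{1/2}$ in $Q_1$. Since $\psi^2/\psi'\le C(1+y)^{16/15}$ and $\Psi(y)\le y$, we get
$$\sup_s\int\Psi(y)\varphi^2+\iint|\nabla(\zeta\varphi)|^2\le C\iint_{Q_1\cap\{y>0\}}\Big(\beta(1+y)^{16/15}+y|V|+\frac f{d_i}\Big).\tag{24}$$

*The case $j=0$.* Integrating the $\beta$ equation gives $\iint f\le\xi$. The same test on all of $\mathbb T$, with $y=y_0$ and $\varphi=1$, gives
$$\sup_s\int\Psi(y_0)+\iint|\nabla\zeta|^2\le C\xi/d.$$
Moreover $\zeta\le y_0$, so $\|\zeta\|_6\le C(\|\nabla\zeta\|_2+\xi/d)$. Use (23) and Hölder's inequality where $y_0\ge1$, and $\beta y_0^{8/5}\le2y_0$ elsewhere. For $\xi\le d$ this gives
$$\iint_{\mathbb T\times(-1,0)}\beta y_0^{8/5}\le C\xi/d.$$
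Thus $A_0\le\eta_0$ for small $\xi$, and $a$ is bounded in $L^{13/5}$.

The energy identity bounds $\|u\|_{10/3}+\|\sqrt aDu\|_2$ by $C\xi$. The formula $\pi=\Delta^{-1}\operatorname{div}\operatorname{div}(2\nu aDu-V\otimes u)$ then gives $\|\pi\|_{13/9}\le C\xi$. Hence $\mathcal E(1)\le C_3\xi$.

*Induction for $\mathcal E$.* Assume (22) up to index $j$. Summing the differences of the successive means $u_{Q_{r_i}}$ gives
$$\langle u\rangle_{10/3,r_j}\le C\xi.\tag{25}$$
Since $k_j\le1+2d$ and $(\beta-k_j)_+^{13/5}\le d^{8/5}\beta y_j^{8/5}$,
$$\langle\beta-1\rangle_{13/5,r_j}\le2d+d^{8/13}.$$
For $d$ and $\xi$ small, Lemma 2 applies with $a_*=1$. It gives the bound on $\mathcal E(r_{j+1})$.

*Induction for $A$.* Rescale $Q_{r_j}$ to $Q_1$, and take $y=y_{j+1}$ and $E=Q_1\cap\{y>0\}$. On $E$ we have $y_j\ge1$ and $y\le2y_j$. Hence
$$\iint_E\beta(1+y)^{8/5}\le C\eta_0.$$
The drift term in (24) is controlled by $y|V|\le y^{8/5}+|V|^{8/3}$ and (25). The rescaled source contributes at most
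$$C\big(\xi r_j^2+\mathcal E(r_j)^2\big)/d_{j+1}\le C\xi/d.$$
So the right-hand side of (24) is at most $C\eta_0$ when $\xi$ is small in terms of $d$ and $\eta_0$.

The set $\{0<y<y_*\}$ contributes at most $Cy_*\eta_0$ to $A_{j+1}$. On the remaining set use (23) together with
$$\iint(\zeta\varphi)^2(\Psi\varphi^2)^{2/3}\le\Big(\sup_s\int\Psi\varphi^2\Big)^{2/3}\int\|\zeta\varphi\|_6^2\,ds\le C\eta_0^{5/3}.$$
Thus $A_{j+1}\le Cy_*\eta_0+C_{y_*}\eta_0^{5/3}$. This is at most $\eta_0$ if first $y_*$ and then $\eta_0$ are chosen small, independently of $j$.

This proves (22). Letting $j\to\infty$ in (22) and (25) gives $\beta(x_0,0)\le1+2d$ and $|u(x_0,0)|\le C\xi$. ∎

**Proof of (b).** Use the variables (13), with $b_-=\min b_0$, $\omega_+=\max\omega_0$ and $R=\omega_+/\min\omega_0$. No upper bound on $b_0$ is used. Below, $o(1)$ refers to $\sigma\to\infty$, at a rate depending only on these three numbers and $\|v_0\|_2$. All times lie within the lifespan.

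By (12), $1/\underline b$ grows polynomially in $s$. The energy identity and (6) therefore give
$$\int_\sigma^s\underline b^{-1}\int a|Dv|^2\le C\|v_0\|_2^2\sum_{n\ge0}\frac{e^{-2\nu\lambda_1(\sigma+n)}}{\underline b(\sigma+n+1)}=o(1).$$
Integrate the $\beta$ equation, and use (14) and $\bar\beta\ge1$. This gives $\bar\beta(s)\le(1+o(1))\bar\beta(\sigma)$ for $s\ge\sigma$.

Since $\beta$ is a supersolution, (P3) gives, for $s\ge2\sigma\ge4$,
$$\beta(s)\ge m:=\max\big\{1,\ (1-Ce^{-\kappa_3\lambda_1\sigma})\bar\beta(\sigma)\big\}.$$
Consequently $\|\beta(s)/m-1\|_1=o(1)$ for $s\ge2\sigma$. At those times also $h=o(1)$ and $1-w=o(1)$.

Put $s_0=2\sigma+2$, and suppose the solution exists at $s_0$. Introduce the time $m(s-s_0)\in[-1,0]$ and the unknowns $\beta/m$, $a/m$ and $v/\sqrt{\underline b(s_0)}$. The drift coefficient becomes
$$G=m^{-1}\sqrt{h\,\underline b(s_0)/\underline b}\le1.$$
The production term carries the factor $\underline b(s_0)/(m\underline b)\le1$. By (6), the new velocity is $o(1)$ in $L^2$. So, for any fixed small $\xi$, Proposition 3 applies once $\sigma$ is large. At time $s_0$ we obtain
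$$m\underline b\le b\le2m\underline b,\qquad W/2\le\omega\le W,\qquad\|v\|_\infty\le C\xi\sqrt{\underline b}.$$

Restart the solution there, with $b_-'=m\underline b/2$, $\omega_+'=2W$ and $R'=8$. Then $\ell'^2=m/(8h)\ge1$. Fix $\xi$ small relative to the constant $\varepsilon_0$ for $R'=8$, and then fix $\sigma$. Theorem 1 applies to $U$ at time $s_0$, and to all data uniformly close to it.

Define $T_*$ by $s(T_*)=s_0$. The dichotomy and the limits follow, and (L3) gives openness. ∎

**Proof of (c).** By uniqueness, the solution is independent of $x_3$. The horizontal velocity then satisfies its own energy identity, so it vanishes. Thus $v=(0,0,u)$, with $u_t=\nu\operatorname{div}(\mu\nabla u)$ and $|Dv|^2=|\nabla u|^2/2$. If $\kappa_3=\nu$, the function $E=b+\kappa_4u^2/(4\nu)$ satisfies
$$E_t-\nu\operatorname{div}(\mu\nabla E)=-b\omega\le0.$$
So $b$ is bounded, and (a) and (b) apply. ∎

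## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** We have $e\cdot\nabla e=0$, $\Delta e=-\lambda_1e$ and $|De|^2=\lambda_1/2$. Hence the solution is $(Z(s)e,W,\beta(s)\underline b)$, where
$$(Z^2)'=-2\nu\lambda_1\beta Z^2,\qquad\beta'=\frac{\kappa_4\lambda_1}{2\underline b}\beta Z^2,\qquad\beta(0)=1.$$
It is global because $b+\kappa_4Z^2/(4\nu)$ is nonincreasing. If $K<\infty$, these equations give
$$\log K\ge\frac{\kappa_4\lambda_1Z_0^2}2\int_0^{s(\infty)}\frac{e^{-2\nu\lambda_1Ks}}{\underline b(s)}\,ds.$$
Now use (12).

* If $\gamma>0$, restrict the integral to $[1,2]$, where $\underline b\le Cb_*$.
* If $\gamma=0$, convergence of the integral requires $2\nu\lambda_1K>\ell^{-2}$.
* If $\gamma<0$, then $s(\infty)=\ell^2/|\gamma|$. There $\underline b$ vanishes to order $1/|\gamma|>1$, so the integral diverges. ∎

**Proof of Theorem 4.** Take $\omega_+=\max\omega_0$ and $R=\omega_+/\min\omega_0$. Use the time $\sigma=\int_0^tW$ and the unknowns $u=v/W$, $A=b/W^2$, $w=\omega/W$ and $a=A/w$. Then
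$$
\begin{aligned}
&u_\sigma+u\cdot\nabla u-2\nu\operatorname{div}(aDu)+\nabla\pi=\kappa_2u,\\
&A_\sigma+u\cdot\nabla A-\kappa_3\operatorname{div}(a\nabla A)=(2\kappa_2-w)A+\kappa_4a|Du|^2.
\end{aligned}
$$
By (L1), $0\le1/w-1\le\epsilon(\sigma):=(R-1)e^{-\kappa_2\sigma}$. When $w=1$, the pair $(z_*e,m_*)$ is stationary. In this proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ with normalized measure.

Let $H_+$ be the two-dimensional span of the translates of $e$. Let $H_-$ be the span of the translates of $e(-x)$. Decompose orthogonally
$$u=p+q,\qquad q=q_1+q_2,\qquad p\in H_+,\quad q_1\in H_-,\quad q_2\perp H_+\oplus H_-.$$
Write $A=m+\tilde A$, where $m=\bar A$. The length $z=|p|$ is independent of $x$. Put
$$N_2^2=\|\nabla q_2\|^2+\|\nabla\tilde A\|^2,\qquad N^2=N_2^2+\|\nabla q_1\|^2.$$

Given $\varepsilon_1>0$, (L3) lets us choose the neighbourhood of data so that on $1\le\sigma\le2$,
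$$R-1+|z-z_*|+|m-m_*|+\|(q,\tilde A)\|_{H^3}\le\varepsilon_1.$$
Assume that on $[1,S]$
$$|z-z_*|+|m-m_*|+\|(q,\tilde A)\|_{W^{1,\infty}}\le\delta.\tag{26}$$
Let $\Pi$ be the orthogonal projection onto divergence-free fields of mean zero orthogonal to $H_+$. We have $p\cdot\nabla p=0$, $|Dp|^2=\lambda_1z^2/2$ and $(Dp,Dq)=0$. Therefore
$$
\begin{aligned}
q_\sigma&=\nu m_*(\Delta+\lambda_1)q+\Pi\big[2\nu\operatorname{div}(\tilde ADp)-p\cdot\nabla q-q\cdot\nabla p\big]+r_1,\\
\tilde A_\sigma&=\kappa_3m_*\Delta\tilde A-p\cdot\nabla\tilde A+2\kappa_4m_*\,Dp:Dq+r_2,
\end{aligned}\tag{27}
$$
where $\|r_i\|_{H^{-1}}\le C(\delta N+\epsilon)$. The remaining components satisfy
$$z'=\nu\lambda_1(m_*-m)z+O(N+\epsilon),\qquad m'=\tfrac12\kappa_4\lambda_1(z^2-z_*^2)m+O(N+\epsilon).\tag{28}$$

**Step 1: energy.** Let $J_0=\|q\|^2+\frac\nu{\kappa_4m_*}\|\tilde A\|^2$. The coupling terms in (27) cancel, leaving
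$$\tfrac12J_0'\le-\nu m_*(\|\nabla q\|^2-\lambda_1\|q\|^2)-((Dp)q,q)-\tfrac{\nu\kappa_3}{\kappa_4}\|\nabla\tilde A\|^2+C(\delta N+\epsilon)N.$$
Write $q=q^\parallel+q^\perp$, where $q^\parallel$ is the average over $(x_2,x_3)$. The first component of $q^\parallel$ vanishes. The matrix $Dp$ depends only on $x_1$, and its nonzero entries lie in the first row and column. Hence
$$|((Dp)q,q)|=|((Dp)q^\perp,q^\perp)|\le\tfrac12\sqrt{\lambda_1}\,z\,\|q^\perp\|^2.$$
Now $\|\nabla q^\perp\|^2\ge\lambda_2\|q^\perp\|^2$, and (5) says exactly that $\nu m_*(\lambda_2-\lambda_1)>\frac12\sqrt{\lambda_1}z_*$. The frequencies of $q^\parallel-q_1$ are at least $2\sqrt{\lambda_1}$. For small $\delta$ it follows that
$$J_0'\le-cN_2^2+C(\delta N+\epsilon)N.$$

**Step 2: damping of $q_1$.** We add a cross term, as in the hypocoercivity method [15]. The function $g=Dp:Dq_1$ is a sinusoid of frequency $2\sqrt{\lambda_1}$, with $\|g\|^2=\lambda_1^2z^2\|q_1\|^2/8$. Moreover $\|g\|_{H^1}\le C\|q_1\|$ and $\|g_\sigma\|\le C(N+\epsilon)$. By (27),
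$$(\tilde A,g)'\ge c\|q_1\|^2-C(N_2+\delta N+\epsilon)N.$$
Set $J=J_0-\vartheta(\tilde A,g)$. Choose $\vartheta$ small and then $\delta$ small. Then $J\asymp J_0\le CN^2$ and
$$J'\le-cN^2+C\epsilon^2.$$
Multiply by $e^{c'\sigma}$, with $c'>0$ small, and integrate. The Cauchy–Schwarz inequality then gives
$$\sup_{[1,S]}J_0^{1/2}+\int_1^SN\,d\sigma\le C\varepsilon_1.\tag{29}$$

**Step 3: closing the bootstrap.** The unperturbed system (28) is of Lotka–Volterra type. It conserves
$$\mathcal H=\tfrac{\kappa_4}2\big(\tfrac12z^2-z_*^2\log z\big)+\nu(m-m_*\log m),$$
which has a nondegenerate minimum at $(z_*,m_*)$. Thus $|\mathcal H'|\le C(N+\epsilon)$, and (29) gives $|z-z_*|+|m-m_*|\le C\sqrt{\varepsilon_1}$.

System (1) is invariant under $(v,\omega,b)(t)\mapsto(cv,c\omega,c^2b)(ct)$. Hence (26) and (L2), applied on unit intervals of $\sigma$, bound $\|(u,A)\|_{H^3}$ uniformly on $[2,S]$. Interpolating with (29),
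$$\|(q,\tilde A)\|_{W^{1,\infty}}\le C\varepsilon_1^{1/6}.$$
For small $\varepsilon_1$ this strictly improves (26). So (26) persists, and the solution is global by (L2). Finally, (26) gives $|v|\asymp W$ and $b\asymp W^2$. ∎
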